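\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}

\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\newcommand\Ai{\mathrm{Ai}}

\title{The number of prefix normal words\\ up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the number of prefix normal binary words of length $n$ is
\[
 2^n\exp\big\{-\tfrac18(\log n)^2-\kappa(\log n)^{4/3}+\tfrac18\log n\log\log n+O(\log n)\big\},
\]
where $\kappa=0.6959\dots$ is given explicitly by the first zero of the Airy function.
We also prove that the largest set of binary words of length $n$ sharing a prefix normal form has size
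$2^{n-\Theta(\sqrt n)}$.
\end{abstract}

\section{Introduction}

To a binary word $w=w_1\dots w_n$ we attach the walk $S_k=\sum_{i\le k}(2w_i-1)$, $0\le k\le n$.
The \emph{window} $[j,j+k]$ is the subword $w_{j+1}\dots w_{j+k}$. It has \emph{length} $k$ and
\emph{sum} $S_{j+k}-S_j$. The word $w$ is \emph{prefix normal} if no window contains more 1s than
the equally long prefix, that is, if $S_{j+k}\le S_j+S_k$ whenever $j+k\le n$. This condition is
symmetric in $j$ and $k$, so it is equivalent to
\begin{equation}\label{e:pn}
 S_{j+k}-S_j\le S_k\qquad\text{for }1\le k\le j\le n-k.
\end{equation}

These words were defined by Fici and Lipt\'ak~\cite{FL}, who were motivated by binary jumbled
pattern matching, and they are counted by sequence A194850 of~\cite{OEIS}.
Burcsi, Fici, Lipt\'ak, Ruskey and Sawada~\cite{abby} (see also~\cite{BFLRS}) gave upper and lower
bounds and conjectured that there are $2^{n-\Theta((\log n)^2)}$ of them. Balister and
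Gerke~\cite{BG} proved this conjecture. Their estimate, which appears to be the best so far, leaves the
constant in the exponent open. We find this constant and the next two terms, which
determines the count up to a factor $n^{O(1)}$. Logarithms are natural, and $-a=-2.3381\dots$ is the
largest zero of the Airy function $\Ai$.

\begin{theorem}\label{t:1}
 Let $\kappa=3a/2^{10/3}$. The number of prefix normal words of length $n$ is
 \[
  2^n\exp\big\{-\tfrac18(\log n)^2-\kappa(\log n)^{4/3}+\tfrac18\log n\log\log n+O(\log n)\big\}.
 \]
\end{theorem}

Informally, the three terms arise as follows. The largest sum of a window of length $k$ in a random
word is about $\sqrt{2k\log(n/k)}$, and the walk must climb along this curve. This gives the first term.
The second is the price of staying above a concave curve, which is known to involve the
Airy function; see Groeneboom~\cite{Gro} and Ferrari and Spohn~\cite{FS}. The third reflects the
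exact height of the curve, and the fact that the walk cannot follow it for $k$ below about $\log n$.
We do not determine the power of $n$ hidden in the error term.

For an arbitrary word $w$, let $F_w(k)$ be the largest sum of a window of length~$k$. The function $F_w$ moves
in steps of $\pm1$, so it is the walk of some word, called the \emph{prefix normal form} of~$w$. Words of length
$n$ with the same prefix normal form make up a \emph{class}. Fici and Lipt\'ak~\cite{FL} asked for
the size of the largest class (sequence A238110 of~\cite{OEIS}), and Balister and Gerke~\cite{BG}
constructed a class of size $2^{n-O(\sqrt{n\log n})}$. We remove the logarithm and prove a matching
upper bound.

\begin{theorem}\label{t:2}
 The maximum number of binary words of length $n$ with a common prefix normal form is $2^{n-\Theta(\sqrt n)}$.
\end{theorem}

Several ideas come from~\cite{BG}: comparing the walk with a square-root curve, using entropy
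for the lower bound and disjoint windows for the upper bound, and building a large class
from Catalan sequences and one long run of 1s. Our estimates for large window sums are versions of
the clustering arguments used for scan statistics~\cite{SV,Kab}. The lower bound in Theorem~\ref{t:1}
uses the diffusion introduced in~\cite{FS}, and the lower bound in Theorem~\ref{t:2} uses the additive basis of Moser~\cite{Moser}
and de~Bruijn~\cite{dB}.

\section{Proofs}

Throughout, $n$ is large, $C$ and $c$ are positive absolute constants that may change from line to line, and $\eta$ is
a standard normal variable. We choose $w$ uniformly at random, so that $S$ is a simple random walk, and write $\cN$ for the
event that $w$ is prefix normal. Put
\begin{gather*}
 L=\log n,\qquad t_0=\lceil100L\rceil,\qquad T=\lceil L^{10}\rceil,\\
 \Lambda_1=\tfrac14L\log(T/L),\qquad \Lambda_2=\tfrac18(L-\log T)^2+\kappa L^{4/3}+\tfrac18L\log L.
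\end{gather*}
Theorem~\ref{t:1} is equivalent to $\Prb(\cN)=e^{-\Lambda_1-\Lambda_2+O(L)}$. In both bounds $\Lambda_1$ will
come from the first $T$ letters and $\Lambda_2$ from the rest. We rely on the following facts.

\begin{enumerate}[label=F\arabic*),ref=F\arabic*]
\item\label{F1} If $|\Delta|\le k$ and $\Delta\equiv k\pmod 2$, the usual entropy bound for binomial coefficients gives
\[
 \Prb(S_k=\Delta)\ge\tfrac1{k+1}\exp\{-\Delta^2/(2k)-\Delta^4/k^3\}.
\]
For independent $\pm1$ steps of mean $\sigma$, each of $\max_{i\le r}\pm(S_i-\sigma i)$ is at least $y\ge0$ with probability
at most $e^{-y^2/(2r)}$ (Hoeffding~\cite{Hoe}).

\item\label{F2} For $r\le k$ and real $y$ we have $\Prb(S_r\ge y\sqrt k)\le4\,\Prb(\eta\ge y)$ (Bentkus and
Dzindzalieta~\cite{BD}, sharpening Pinelis~\cite{Pin}). Also
\[
 \Prb(\eta\ge x+y)\,e^{x^2/2+xy}=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-xs-(y+s)^2/2}\,ds\le\frac1x
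 \qquad(x>0,\ y\in\mathbb R).
\]

\item\label{F3} Koml\'os, Major and Tusn\'ady~\cite{KMT} couple $S$ with a standard Brownian motion $B$ so that
$\Prb(\max_{k\le n}|S_k-B_k|>CL+y)\le Ce^{-cy}$. Hence, with $S$ interpolated linearly,
$\sup_{t\le n}|S_t-B_t|\le L^3$ outside an event of probability $e^{-cL^3}$.

\item\label{F4} Let $\Q$ be the law of $W_t+\int_0^t b_s\,ds$, where $W$ is a Brownian motion and $b$ is adapted. The
relative entropy of $\Q$ with respect to Wiener measure satisfies $H(\Q)\le\frac12\E\int b_s^2\,ds$
\cite[Proposition~1]{Lehec}. If $\Q(\cA)>0$ and $F\ge0$, then under Wiener measure
\[
 -\log\E\big(e^{-F}1_\cA\big)\le\big(H(\Q)+\E_\Q F+1\big)/\Q(\cA).
\]
Indeed, for $\Q'=\Q(\,\cdot\mid\cA)$, Jensen's inequality bounds the left side by $H(\Q')+\E_{\Q'}F$, and
$\Q(\cA)H(\Q')\le H(\Q)+\log2$.

\item\label{F5} Let $\psi(z)$, $z\ge0$, be the positive multiple of $\Ai(z-a)$ with $\int_0^\infty\psi^2=1$, and let
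$\beta=\psi'/\psi$. Then $\psi(0)=0$, $\psi''=(z-a)\psi$, and $\psi,\psi'$ are $O(e^{-z})$. Integration by parts gives
$\int_0^\infty(\psi'^2+z\psi^2)=a$. As $\psi$ is concave on $[0,a]$ and decreasing afterwards, $\beta(z)\le1/z$.
There is a stationary diffusion $Z$ on $(0,\infty)$, with marginal density $\psi^2$, that satisfies
$dZ_\tau=\beta(Z_\tau)\,d\tau+dW_\tau$ (Ferrari and Spohn~\cite{FS}).
\end{enumerate}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:1}.]
We first reveal the walk on a sparse grid of times. We show that if it lies just above a certain
curve at these times, then the remaining letters have a good chance of making $w$ prefix normal. We then estimate the probability of
following the curve.

For $t_0\le t\le n$ let $u=\log(n/t)$ and define
\[
 v(t)=u+\tfrac12\log L+\sqrt L\,e^{-u/\sqrt L},\qquad g(t)=\sqrt{2t\,v(t)}.
\]
The first two derivatives of $v$ with respect to $u$ lie in $[0,1]$. It follows that
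\begin{equation}\label{e:g}
 \sqrt L\le v\le L,\qquad \frac g{2t}\Big(1-\frac1v\Big)\le g'\le\frac g{2t},\qquad
 g''=-\frac g{4t^2}\big(1+O(1/v)\big).
\end{equation}
We also have $e^{-v(t)}\le t/(n\sqrt L)$.

Choose integers $t_0<t_1<\dots<t_M=n$, with $t_p=T$ for some $p$, such that $\ell_i:=t_{i+1}-t_i$ lies in
$[\delta_it_i,3\delta_it_i]$, where $\delta_i=L^{-1/2}$ for $i<p$ and $\delta_i=L^{-3}$ for $i\ge p$.
Then $p=O(\sqrt L\log L)$ and $M=O(L^4)$. We call $[t_i,t_{i+1}]$ the $i$th \emph{block}.
Group the blocks in $[T,n]$ into consecutive \emph{cells} $I_q=[k_q,k_{q+1}]$ of length between
$k_q/v_q$ and $3k_q/v_q$, where $v_q=v(k_q)$. Then $\sum_q1/v_q=O(L)$, and there are $O(L^2)$ cells.

The \emph{skeleton} of $w$ is the sequence $(S_{t_i})_{i=0}^M$. In terms of it we define
\[
 Y_i=S_{t_i}-g(t_i),\qquad y_q=\min_{t_i\in I_q}Y_i,\qquad \lambda_q=\sqrt{2v_q/k_q},\qquad
 \Phi=\sum_q e^{-\lambda_qy_q}.
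\]
Let $G(t)=g(t)+4\sqrt t+\omega$, with the constant $\omega\in[0,t_0]$ chosen so that $G(t_0)=t_0$. For $i\le p$ fix
integers $s_i\equiv t_i\pmod2$ with $|s_i-G(t_i)|\le1$; thus $s_0=t_0$. A skeleton is \emph{admissible} if
\begin{enumerate}[label=A\arabic*),ref=A\arabic*]
\item\label{A1} $S_{t_i}=s_i$ for $0\le i\le p$,
\item\label{A2} $0\le Y_i\le6\sqrt{t_i}$ for $p\le i\le M$, and
\item\label{A3} $Y_j-Y_i\le L^{1/6}\sqrt{t_j-t_i}$ for $p\le i<j\le M$.
\end{enumerate}
By \eqref{e:g}, the slopes $\sigma_i=(S_{t_{i+1}}-S_{t_i})/\ell_i$ of an admissible skeleton satisfy
\begin{equation}\label{e:slope}
 |\sigma_i|\le\frac{\sqrt{L/2}+3}{\sqrt{t_i}}\quad(i<p),\qquad |\sigma_i|\le\frac{7L^3}{\sqrt{t_i}}\quad(i\ge p).
\end{equation}
In particular $|\sigma_i|\le\frac12$ for all $i$.

\medskip\noindent
{\bf Claim 1:} There is an absolute constant $C_1$ such that, conditioned on any admissible skeleton, $w$ is prefix normal
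with probability at least $e^{-C_1(1+\Phi)}$.
\medskip

Write $\Prb^*$ for the conditional law. Under $\Prb^*$ the blocks are independent. Block $i$ has the law
$\Prb_{\sigma_i}$ of independent steps of mean $\sigma_i$, conditioned on their sum being $\sigma_i\ell_i$.
By Stirling's formula this conditioning has probability at least $c/\sqrt{\ell_i}$, while any $\ell_i/2$ or more of the steps
have a prescribed sum with probability at most $C/\sqrt{\ell_i}$. So if $\cE$ depends on $r\le\ell_i/2$ steps of the block, then
\begin{equation}\label{e:br1}
 \Prb^*(\cE)\le C\,\Prb_{\sigma_i}(\cE).
\end{equation}
If $X$ is the sum of these $r$ steps, the density of their $\Prb_{\sigma_i}$-law with respect to their $\Prb$-law is at most
$e^{\sigma_iX}\le e+e^{(1+L^2)\sigma_iX-L^2}$. When $i\ge p$ and $r\le4t_i/L^{11}$ we have $\sigma_i^2r=O(L^{-5})$ by
\eqref{e:slope}, and so in this case
\begin{equation}\label{e:br2}
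 \Prb^*(\cE)\le C\,\Prb(\cE)+Ce^{-L^2}.
\end{equation}

Let $\bar g$ and $\bar Y$ be the linear interpolations of the values $g(t_i)$ and $Y_i$ at the times $t_i$. Write
$S=\bar g+\bar Y+D$ on $[t_0,n]$, so that $D$ vanishes at each $t_i$. Define
\[
 h(k)=\begin{cases}g(k)+\sqrt k,&t_0<k\le T,\\ g(k_q)+y_q-\sqrt{k_q/L},&k_q<k\le k_{q+1}.\end{cases}
\]
Note that $h(k)\ge(1-o(1))g(k)$. Call a window $[j,j+k]$ \emph{short} if $k\le j/L^{11}$. Call a subinterval of block $i$
\emph{standard} if its length $r$ is a power of two, $r\le\ell_i/2$, and its distance from one of the ends of the block is $mr$
for an integer $0\le m\le L^{12}$. We say that the block is \emph{good} if
\begin{enumerate}[label=B\arabic*),ref=B\arabic*]
\item\label{B1} $|D_t-D_s|\le L^{1/6}\sqrt r$ for every standard interval $[s,s+r]$ and every $t$ in it, and
\item\label{B2} every short window of length $k>t_0$ inside the block has sum at most $h(k)$.
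\end{enumerate}

Suppose that all blocks are good. We verify \eqref{e:pn}, which is trivial for $k\le t_0$ because $w$ starts with $t_0$ ones.
Consider a subinterval $[t,t']$ of block $i$ that shares an end with the block or has length at least $\ell_i/L^{11}$. It is
covered by $O(1)$ standard intervals no longer than itself, so
\begin{equation}\label{e:D}
 |D_{t'}-D_t|=O\big(L^{1/6}\sqrt{t'-t}\big).
\end{equation}
In particular $|D|=O(L^{1/6}\sqrt{\ell_i})$ on block $i$, where also $0\le g-\bar g=O(\delta_i^2\sqrt{Lt_i})$ by \eqref{e:g}.
These errors are $o(\sqrt{t_i})$ for $i<p$ and $o(\sqrt{t_i/L})$ for $i\ge p$. Since $Y_i\ge4\sqrt{t_i}-1$ for $i\le p$,
and $\bar Y\ge y_q$ on $I_q$, we obtain $S_k\ge h(k)$ for all $k>t_0$.

It now suffices to show that a window $[j,j+k]$ with $t_0<k\le j$ has sum at most $h(k)$. For a short window inside a block this
is~\ref{B2}. For any other window, \eqref{e:D} shows that $D$ increases over it by $O(L^{1/6}\sqrt k)$. By \ref{A1} and~\ref{A3}
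the same is true of $\bar Y$. By \eqref{e:g} the slope of $\bar g$ on $[k,n]$ is at most $(\frac12+o(1))g(k)/k$. As
$g(k)\ge L^{1/4}\sqrt k$, the sum of the window is at most $(\frac12+o(1))g(k)<h(k)$. Hence $w$ is prefix normal.

Next we bound the probability that block $i$ is not good. There are $O(L^{13})$ standard intervals, so by \eqref{e:br1} and~\ref{F1}
condition \ref{B1} fails with probability at most $L^{-5}$. Condition \ref{B2} is vacuous for $i<p$. For $i\ge p$ it concerns only lengths
$k\le2t_i/L^{11}$. We divide the relevant windows into at most $n^2$ groups, each depending on at most $4t_i/L^{11}$ steps. By \eqref{e:br2}
we may then compute under $\Prb$, at the cost of a constant factor and a total error $o(1/n)$.

Each window of length $k\le T$ forms its own group. Here $v(k)\ge L/2$, so the sum exceeds $h(k)$ with probability at most
$e^{-v(k)-\sqrt{2v(k)}}\le Te^{-\sqrt L}/n$. There are at most $T\ell_i$ such windows, so they contribute $o(\ell_i/n)$.

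For $k_q<k\le k_{q+1}$, put $m=k_{q+1}-k_q$ and group the windows $[j,j+k]$ according to $j'=m\lceil j/m\rceil$. Every window in a group has sum at most
$X+M_1+M_2$, where $X$ is the sum of $[j',j'+k_q-m]$, and $M_1,M_2$ are the maxima of the walks formed by the $m$ steps to the left and
the $2m$ steps to the right of this interval. These three variables are independent. By~\ref{F2},
\[
 \Prb\big(X>g(k_q)+y\big)\le Cv_q^{-1/2}e^{-v_q-\lambda_qy}\qquad\text{for all real }y.
\]
Since $\lambda_q^2m\le6$, \ref{F1} gives $\E e^{\lambda_q(M_1+M_2)}=O(1)$. Also $\lambda_q\sqrt{k_q/L}\le\sqrt2$. So
the group violates \ref{B2} with probability at most $Cv_q^{-1/2}e^{-v_q-\lambda_qy_q}$. The block has
$O(\ell_iv_q/k_q)$ such groups, and together they contribute at most
\[
 C\,\frac{\ell_iv_q}{k_q}\cdot\frac1{\sqrt{v_q}}\cdot\frac{k_q}{n\sqrt L}\,e^{-\lambda_qy_q}\le C\,\frac{\ell_i}n\,e^{-\lambda_qy_q}.
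\]
Thus block $i$ fails to be good with probability $\pi_i\le L^{-5}+C(1+\Phi)\ell_i/n$. We have $\Phi=O(L^2)$ by~\ref{A2}, and
$\ell_i\le3n/L^3$, so $\pi_i\le\frac12$. All blocks are therefore good with probability
$\prod(1-\pi_i)\ge e^{-2\sum\pi_i}\ge e^{-C_1(1+\Phi)}$, which proves Claim~1.

\medskip
We turn to the skeleton. By \ref{F1} and \eqref{e:slope},
\begin{align}
 -\log\Prb(\text{\ref{A1}})&\le t_0\log2+\sum_{i<p}\big(\tfrac12\ell_i\sigma_i^2+\ell_i\sigma_i^4+\log(\ell_i+1)\big)\notag\\
 &\le\big(\tfrac L4+O(\sqrt L)\big)\sum_{i<p}\frac{\ell_i}{t_i}+O(L)=\Lambda_1+O(L),\label{e:A1}
\end{align}
since $\sum_{i<p}\ell_i/t_i=(1+O(L^{-1/2}))\log(T/t_0)$ and $\sum_{i<p}\ell_i/t_i^2=O(1/L)$.

For the rest of the skeleton, let $\xi$ be a Brownian motion on $[T,n]$ with $\xi_T=0$, and put $\Xi_i=\xi_{t_i}-g(t_i)+g(T)$ for $i\ge p$.
Let $\cA$ be the event that
\[
 -\sqrt T\le\Xi_i\le\sqrt{t_i}\quad(i\ge p),\qquad \Xi_j-\Xi_i\le\tfrac12L^{1/6}\sqrt{t_j-t_i}\quad(j>i\ge p),
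\]
and let $\Phi'=\sum_q\exp\{-\lambda_q\min_{t_i\in I_q}\max(\Xi_i+\sqrt T,0)\}$.

\medskip\noindent
{\bf Claim 2:} $\E\big(e^{-C_1\Phi'}1_\cA\big)\ge e^{-\Lambda_2-O(L)}$.
\medskip

Let $Z$ be the diffusion in~\ref{F5}, and define
\[
 \alpha(t)=\frac{(v(t)/2)^{1/6}}{\sqrt t},\qquad \tau(t)=\int_T^t\alpha(s)^2\,ds,\qquad R_t=\frac{Z_{\tau(t)}}{\alpha(t)}.
\]
We apply \ref{F4} to the law $\Q$ of $g(t)-g(T)+R_t-R_T$, under which $\Xi_i=R_{t_i}-R_T$. This process is a standard Brownian
motion plus the drift
\[
 b_t=g'+\alpha\beta(Z_{\tau(t)})-\alpha'\alpha^{-2}Z_{\tau(t)}.
\]
We have $-\alpha'/\alpha=(1+O(1/v))/(2t)$ and $g'=t\alpha^3(1+O(1/v))$. Moreover $\E\beta(Z)=0$ and
$\E(\beta(Z)^2+Z)=a$ by~\ref{F5}. Expanding the square gives
\[
 \tfrac12\E b_t^2=\tfrac12g'^2+\tfrac12\alpha^2\,\E\big(\beta(Z)^2+Z\big)+O(1/t)
 =\frac1t\Big(\frac v4+a\Big(\frac v{16}\Big)^{1/3}+O(1)\Big).
\]
Now $0\le v^{1/3}-u^{1/3}\le\sqrt L\,u^{-2/3}$ and $\kappa=\frac34a\,16^{-1/3}$. Integrating over $0\le u\le L-\log T$, we find that
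\begin{equation}\label{e:H}
 H(\Q)\le\Lambda_2+O(L).
\end{equation}

We next show that $\Q(\cA)\ge1-L^{-2}$. The event $R_{t_i}>\sqrt{t_i}$ requires $Z_{\tau(t_i)}>\frac12L^{1/12}$, so with probability $1-o(L^{-2})$ we have
$0\le R_{t_i}\le\sqrt{t_i}$ for all $i\ge p$. This gives the first condition in $\cA$, and the second when $t_j\ge2t_i$. When $t_j<2t_i$ it gives
\[
 R_{t_j}-R_{t_i}=\frac{Z_{\tau(t_j)}-Z_{\tau(t_i)}}{\alpha(t_j)}+O\big(\sqrt{t_j-t_i}\big).
\]
For any $\delta>0$ we have $Z_\delta-Z_0\le2\sqrt\delta+2\max_{s\le\delta}|W_s|$. Indeed, after the last time in $[0,\delta]$ at which $Z\le Z_0+\sqrt\delta$,
the drift of $Z$ is at most $1/\sqrt\delta$. Hence $Z_\delta-Z_0>(2+L^{1/7})\sqrt\delta$ has probability at most $2e^{-L^{2/7}/8}$.
We use this, by stationarity, with $\delta=\tau(t_j)-\tau(t_i)=O(\alpha(t_j)^2(t_j-t_i))$. A union bound over the $O(L^8)$ pairs $i<j$ gives $\Q(\cA)\ge1-L^{-2}$.

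To bound $\E_\Q\Phi'$, let $\mu\ge1$, $\delta=3\mu^{-2}$ and $f(z)=e^{-\mu z/2}$. Since $\psi(z)\le Cz$ and $|\psi'|\le C$,
\[
 \E f(Z)^2=O(\mu^{-3}),\qquad \E f'(Z)^2=O(\mu^{-1}),\qquad \E\big((\tfrac12f''+\beta f')(Z)\big)^2=O(\mu).
\]
It\^o's formula, Doob's inequality and Cauchy--Schwarz therefore give
\[
 \E\max_{s\le\delta}e^{-\mu Z_s}=\E\max_{s\le\delta}f(Z_s)^2=O(\mu^{-3}+\delta\mu^{-1}+\delta^2\mu)=O(\mu^{-3}).
\]
Take $\mu=v_q^{1/3}$. On $I_q$ we have $\lambda_q/\alpha(t)\ge\mu$, and $\tau$ increases there by at most $3\mu^{-2}$. Hence
$\E\max_{t\in I_q}e^{-\lambda_qR_t}=O(1/v_q)$. If $R_T\le\sqrt T$ then $\Xi_i+\sqrt T\ge R_{t_i}$, and in any case $\Phi'=O(L^2)$. So
\[
 \E_\Q\Phi'\le C\sum_q1/v_q+CL^2\,\Prb(R_T>\sqrt T)=O(L).
\]
Together with \eqref{e:H} and~\ref{F4}, this proves Claim~2.

\medskip
Finally, condition on \ref{A1} and use \ref{F3} to couple $S_t-S_T$ with $\xi_t$. Outside an event of probability $e^{-cL^3}$ we have
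$|Y_i-Y_p-\Xi_i|\le L^3$ for all $i\ge p$. Here $Y_p=4\sqrt T+O(L)$, and $\sqrt{\ell_i}\ge L^{7/2}$ for $i\ge p$. So if $\cA$ also holds, then
\ref{A2} and \ref{A3} hold and $Y_i\ge\Xi_i+\sqrt T$, whence $\Phi\le\Phi'$. By the two claims and \eqref{e:A1},
\[
 \Prb(\cN)\ge e^{-\Lambda_1-O(L)}\big(e^{-\Lambda_2-O(L)}-e^{-cL^3}\big)=e^{-\Lambda_1-\Lambda_2-O(L)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:1}.]
There are two stages. Up to time $T$ it is enough to know that the walk stays above a fixed curve. After time $T$ we allow it to
drop below the curve, but show that it pays for the time spent there, since each such time restricts the second half of the word.

For $t_0\le k\le T$ let $\varepsilon_k=30(\log L)/L+4L/k\le\frac12$ and $h_0(k)=(1-\varepsilon_k)\sqrt{2Lk}-2$. Let $\cW$ be the event that
$S_k>h_0(k)$ for all these~$k$. Applying \ref{F1} to the least $\Delta>h_0(k)$ of the right parity gives
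$\Prb(S_k>h_0(k))\ge L^{30}/((k+1)n)$. If $w$ is prefix normal and $S_k\le h_0(k)$, then $\lfloor n/k\rfloor$ disjoint windows of length $k$ all have sum at
most $h_0(k)$. Hence
\begin{equation}\label{e:W1}
 \Prb(\cN\setminus\cW)\le Te^{-L^9}.
\end{equation}

Put $\theta_k=\sqrt{L/(2\max(k,t_0))}$ and $\Theta=\sum_{k=1}^T\theta_k(S_k-S_{k-1})$. On $\cW$, summation by parts gives
\[
 \Theta\ge\sum_{k=t_0}^{T-1}(\theta_k-\theta_{k+1})h_0(k)=\sum_{k=t_0}^{T-1}\frac L{2k}\big(1-O(\varepsilon_k)\big)=2\Lambda_1-O(L).
\]
Let $\zeta=S_T/\sqrt T$. We write $e^{\zeta^2/4}=\E_\eta e^{\zeta\eta/\sqrt2}$ and use $\cosh x\le e^{x^2/2}$ to get
\[
 \E e^{\Theta+\zeta^2/4}\le\E_\eta\exp\Big\{\frac12\sum_{k=1}^T\Big(\theta_k+\frac\eta{\sqrt{2T}}\Big)^2\Big\}
 =\sqrt2\exp\Big\{\frac12\sum_{k=1}^T\theta_k^2+\frac1{2T}\Big(\sum_{k=1}^T\theta_k\Big)^2\Big\}.
\]
The right side is $e^{\Lambda_1+O(L)}$. Consequently
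\begin{equation}\label{e:W2}
 \E\big(e^{\zeta^2/4}1_\cW\big)\le e^{-\Lambda_1+O(L)}.
\end{equation}

For the second stage, let $T_i=Te^i$ and $u_i=\log(n/T_i)$, and let $m$ be the largest index with $u_m\ge\sqrt L$. For $1\le i\le m$ define $x_i>0$ by
\[
 \tfrac12x_i^2=u_i+\tfrac12\log u_i-K,
\]
where $K$ is a large constant. Call a set $J=J_1\cup\dots\cup J_m$ of reals \emph{sparse} if each $J_i$ lies in $[T_i,T_{i+1})$ and has its points at least $T_i/u_i$ apart.
Then $|J|=O(L^2)$.

\medskip\noindent
{\bf Claim 3:} If $K$ is a sufficiently large absolute constant, $J$ is sparse and $B$ is a Brownian motion, then
\[
 \Prb\big(B_{j+k}-B_j\le x_i\sqrt k\text{ for all $i$, all $k\in J_i$ and all }j\in[n/2,n-k]\big)\le e^{-6|J|}.
\]

In the proof of this claim, implied constants do not depend on $K$ once $n$ is large in terms of $K$. Fix an interval of length $b=ne^{-\sqrt L/2}$. For each $i$ and each $k\in J_i$,
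take all its subintervals $I$ of length $k$ whose left ends are multiples of $T_i/u_i$. There are $\Theta(bu_i/T_i)$ of these. Let $\cE_I$ be the event
that $B$ increases by more than $x_i\sqrt k$ over $I$, so that $\Prb(\cE_I)=\Theta(e^KT_i/(nu_i))$. The number $X$ of these events that occur has mean
\[
 \nu=\Theta\big(e^K|J|\,b/n\big)=o(1/L).
\]

To estimate $\E X^2$, consider intervals $I,I'$ with $|I'|\le|I|$. Let $N,N'$ be the standardized increments of $B$ over them, let $x\le x'$ be their thresholds, and let
$\rho=|I\cap I'|/\sqrt{|I||I'|}$ be their correlation. If $\rho\le1/L$, then
\[
 \Prb(\cE_I\cap\cE_{I'})\le\E e^{xN+x'N'-x^2-x'^2}=e^{-(x^2+x'^2)/2+\rho xx'}\le CL\,\Prb(\cE_I)\Prb(\cE_{I'}).
\]
Such pairs contribute $O(L\nu^2)=O(\nu)$.

If $\rho>1/L$, then $I'$ meets $I$ and $|I'|\ge|I|/L^2$, which leaves $O(L^5)$ choices of $I'$ for each~$I$. We have
$\rho^2\le|I\cap I'|/|I|\le1-|I\triangle I'|/(2|I|)$. Since $e^{y^2/2}\Prb(\eta\ge y)$ is decreasing in $y$,
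\[
 \Prb(\cE_I\cap\cE_{I'})\le\Prb(N+N'\ge2x)\le\Prb(\cE_I)\,e^{-x^2(1-\rho)/4}\le\Prb(\cE_I)\exp\Big\{-\frac{x^2|I\triangle I'|}{16|I|}\Big\}.
\]
If $|I'|<|I|/2$ the last factor is at most $e^{-c\sqrt L}$. Among the intervals with $|I'|\ge|I|/2$, lengths and left ends are spaced on the scale $|I|/x^2$, so only
$O(r^2)$ of them have $|I\triangle I'|\le r|I|/x^2$, for $r\ge1$. Summing over $I'$ thus gives $O(\Prb(\cE_I))$.

Hence $\E X^2=O(\nu)$, and $\Prb(X>0)\ge\nu^2/\E X^2\ge c\nu$ if $J$ is non-empty. As $[n/2,n]$ contains at least $n/(3b)$ disjoint intervals of length $b$, the probability in the claim is at most
$\exp\{-ce^K|J|\}$. Claim~3 follows, and we now fix $K$.

\medskip
Condition on the first $T$ letters. By \ref{F3} we may couple the rest of the walk with a Brownian motion $B$ on $[T,n]$, started at $B_T=S_T$, so that
$|S_t-B_t|\le L^3$ on $[T,n]$ outside an event of probability $e^{-cL^3}$. If this bound holds and $w$ is prefix normal, then
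\begin{equation}\label{e:sub}
 B_{j+k}-B_j\le B_k+4L^3\qquad\text{for all real $j,k\ge T$ with }j+k\le n.
\end{equation}
Put $z_i=x_i-1/x_i$, and let $J_i$ be a maximal $T_i/u_i$-separated subset of
\[
 \{k\in[T_i,T_{i+1}):B_k\le z_i\sqrt k\}.
\]
For $k\in J_i$ we have $\sqrt k/x_i\ge4L^3$, so \eqref{e:sub} implies the event in Claim~3. The set $J$ is determined by $B$ on $[T,n/2]$, and is therefore independent of the later increments.

Let $U_s=B_{Te^s}/\sqrt{Te^s}$. This is an Ornstein--Uhlenbeck process started at $\zeta$, reversible with respect to the standard Gaussian measure $\gamma$.
Let $V_i(y)=z_i^21_{\{y\le z_i\}}$. By the maximality of $J_i$,
\[
 \int_i^{i+1}V_i(U_s)\,ds\le z_i^2\cdot\frac{2|J_i|}{u_i}\le6|J_i|.
\]
Claim~3 now gives
\begin{equation}\label{e:FK}
 \Prb(\cN\mid w_1,\dots,w_T)\le\E\Big(\exp\Big\{-\sum_{i=1}^m\int_i^{i+1}V_i(U_s)\,ds\Big\}\Bigm|U_0=\zeta\Big)+e^{-cL^3}.
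\end{equation}

By the Feynman--Kac formula, the operator $f\mapsto\E\big(f(U_1)\exp\{-\int_0^1V_i(U_s)\,ds\}\mid U_0=\cdot\,\big)$ has norm $e^{-E_i}$ on $L^2(\gamma)$,
where $E_i$ is the infimum of $\int(\frac12f'^2+V_if^2)\,d\gamma$ over smooth compactly supported $f$ of norm~1. Substituting $f=(2\pi)^{1/4}e^{y^2/4}\phi$, we see that
\[
 E_i=\inf\Big\{\int\Big(\tfrac12\phi'^2+\big(\tfrac18y^2-\tfrac14+V_i\big)\phi^2\Big)\,dy:\int\phi^2\,dy=1\Big\}.
\]

\noindent
{\bf Claim 4:} $E_i\ge\frac18z_i^2+a(z_i^2/32)^{1/3}-\frac12$.
\medskip

Write $z=z_i$ and $\mu=a(z^2/32)^{1/3}$. For $y\ge z$ put $\chi(y)=\psi\big((z/2)^{1/3}(y-z+1/z)\big)$. By \ref{F5},
\[
 \chi>0,\qquad \frac{\chi''}{2\chi}=\frac z4(y-z)+\frac14-\mu,\qquad \frac{\chi'(z)}{\chi(z)}\le z.
\]
Expanding $\int_z^\infty(\phi'-\phi\chi'/\chi)^2\ge0$ and integrating by parts gives
\[
 \int_z^\infty\Big(\tfrac12\phi'^2+\tfrac z4(y-z)\phi^2\Big)\ge\big(\mu-\tfrac14\big)\int_z^\infty\phi^2-\tfrac z2\phi(z)^2.
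\]
On the other half-line,
\[
 \int_{-\infty}^z\big(\tfrac12\phi'^2+\tfrac12z^2\phi^2\big)\ge z\int_{-\infty}^z\phi\phi'=\tfrac z2\phi(z)^2.
\]
We add these two inequalities. The claim follows because $y^2/8\ge z^2/8+z(y-z)/4$ for $y\ge z$, while for $y\le z$ the unused half of $V_i$ is $z^2/2\ge z^2/8+\mu$.

\medskip
Since $z_i^2/2=u_i+\frac12\log u_i+O(1)$, and the $u_i$ run in unit steps from $L-\log T-1$ down to about $\sqrt L$,
\[
 \sum_{i=1}^mE_i\ge\sum_{i=1}^m\Big(\frac{u_i}4+\frac{\log u_i}8+a\Big(\frac{u_i}{16}\Big)^{1/3}\Big)-O(L)=\Lambda_2-O(L).
\]
Given $U_0=\zeta$, the variable $U_1$ is normal with mean $e^{-1/2}\zeta$ and variance $1-e^{-1}$. Its density with respect to $\gamma$ has squared $L^2(\gamma)$-norm
$(1-e^{-2})^{-1/2}e^{\zeta^2/(e+1)}\le4e^{\zeta^2/2}$. By the Markov property and Cauchy--Schwarz, the expectation in \eqref{e:FK} is therefore at most
$2e^{\zeta^2/4}\prod_ie^{-E_i}$. Combining this with \eqref{e:W1} and \eqref{e:W2}, we conclude that
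\[
 \Prb(\cN)\le e^{-\Lambda_2+O(L)}\,\E\big(e^{\zeta^2/4}1_\cW\big)+e^{-cL^3}+Te^{-L^9}\le e^{-\Lambda_1-\Lambda_2+O(L)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:2}.]
We confine the walk to a strip and make it visit the two sides at prescribed times. These times are chosen so that their differences cover all the
required lengths, although most gaps between them are small.

Choose $h\in\{\lceil\sqrt n\rceil,\lceil\sqrt n\rceil+1\}$ such that $N=(n-h)/2$ is an integer, and define $m$ by $4^m\le N+1<4^{m+1}$. Let $A$ be the set of integers in $[0,4^m)$ whose
base~4 digits are all 0 or~1, and let
\[
 B=\big\{2x+\min(i4^m,N+1-4^m):x\in A,\ 0\le i\le3\big\}.
\]
Every integer in $[0,4^m)$ has the form $x+2x'$ with $x,x'\in A$. Hence $A+B=\{0,\dots,N\}$, and in particular $\max A+\max B=N$.
A \emph{gap} is a difference between consecutive elements of $A$ or of~$B$. For $0\le i\le m$, the set $A$ is covered by $2^{m-i}$ intervals of length less than $4^i$, and $B$ by four times as many.
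So at most $5\cdot2^{m-i}$ gaps have size $4^i$ or more. As every gap is less than $4^{m+1}$,
\begin{equation}\label{e:gaps}
 \sum_{\text{gaps }r}(1+\log r)=O(2^m)=O(\sqrt n).
\end{equation}

Put $n_0=2\max A$. Consider the words whose walk stays in $[0,h]$ and satisfies
\[
 S_{n_0-2x}=0\quad(x\in A),\qquad S_{n_0+h+2y}=h\quad(y\in B).
\]
Such a word has $h$ ones in the window $[n_0,n_0+h]$, so $F_w(k)=k$ for $k\le h$. Each $k\in[h,n]$ with $k\equiv h\pmod2$ can be written as $h+2x+2y$ with $x\in A$ and $y\in B$, so $F_w(k)=h$.
For the remaining $k$ we have $F_w(k)=h-1$, as $F_w\le h$ and $F_w$ moves in steps of $\pm1$. Thus all these words have prefix normal form $1^h(01)^N$.

For each gap $r$ we are free to choose a walk of length $2r$ that starts and ends on a given side of the strip and stays inside it. Let $d=\lceil\sqrt r\rceil\le h$. Diagonalizing the adjacency matrix of the path on
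$d+1$ vertices shows that the number of choices is at least
\[
 \frac2{d+2}\sum_{i=1}^{d+1}\sin^2\Big(\frac{i\pi}{d+2}\Big)\Big(2\cos\frac{i\pi}{d+2}\Big)^{2r}\ge c\,4^rr^{-3/2},
\]
where we kept only the term $i=1$. The gaps sum to $N$, so by \eqref{e:gaps} the class contains at least $4^Ne^{-O(\sqrt n)}=2^{n-O(\sqrt n)}$ words.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:2}.]
We show that membership of a given class forces one half of the walk to touch, many times and without crossing it, a barrier determined by the other half.

Let $\Gamma(0),\dots,\Gamma(N)$ be integers with $|\Gamma(t+1)-\Gamma(t)|\le1$. Say that the simple random walk $S$ is \emph{alive} at time $t$ if $S_s\le\Gamma(s)$ for all $s\le t$. Call $t$ a
\emph{contact} if the walk is alive at $t$ and $S_t=\Gamma(t)$.

\medskip\noindent
{\bf Claim 5:} Uniformly in $N$ and $\Gamma$, the probability of at least $m$ contacts is at most $2e^{-cm}$.
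\medskip

For an integer $d\ge0$, let $V(d)$ be the expected number of times $t$ at which the walk is alive and $\Gamma(t)-S_t\le d$. Let $d$ be large, $r=d^4$ and $t\ge r$. Condition on the walk up to time $t-r$, and suppose that it
is alive then. Put $y=\Gamma(t)-S_{t-r}$ and $\Delta=S_t-S_{t-r}$. The time $t$ can be counted in $V(d)$ only if $y-d\le\Delta\le y$, whereas if $\Delta>y$ the walk dies during $(t-r,t]$.

If $y\le d^3$, then
\[
 \Prb(y-d\le\Delta\le y)\le C\,\Prb(\Delta>y).
\]
This is trivial for $y\le0$. For $0<y\le d^3$ we note that, for the relevant $z$,
\[
 \frac{\Prb(\Delta=z)}{\Prb(\Delta=z+2)}=\frac{r+z+2}{r-z}\le1+O(1/d).
\]
Applying this $d$ times gives $\Prb(\Delta=z)\le C\,\Prb(\Delta=z+2d)$ for $y-d\le z\le y$, as required.

If $y>d^3$, then $\Prb(\Delta\ge y-d)\le e^{-d^2/4}$ by~\ref{F1}. Moreover this probability is zero unless $y\le r+d$, in which case $\Gamma(t-r)-S_{t-r}\le3d^4$.

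We now sum over $t$. The walk dies at most once, and its time of death lies in at most $r$ of the intervals $(t-r,t]$. Allowing also for the $r$ times $t<r$, we get
\[
 V(d)\le Cd^4+e^{-d^2/4}\,V(3d^4).
\]
Fix a constant $d_0$ such that this holds, and $e^{-d^2/4}(3d^4)^4\le d^4/2$, for all $d\ge d_0$. The quantity $V^*=\sup_{d\ge d_0}V(d)/d^4$ is finite, since $V\le N+1$, and it satisfies $V^*\le C+V^*/2$.
Hence the expected number of contacts, $V(0)\le V(d_0)$, is at most an absolute constant. By Markov's inequality there is an absolute constant $m_0$ such that, for every $\Gamma$, there are $m_0$ or more contacts with probability at most~$\frac12$.
By the strong Markov property, there are $jm_0$ or more with probability at most $2^{-j}$. This proves Claim~5.

\medskip
Fix a class, and let $F$ be the common value of $F_w$ on it. For $w$ in the class, consider all windows $[j,j+k]$ with $k\ge n/2$ and sum $F(k)$. Let $A(w)$ and $B(w)$ be the sets of their left and right ends.
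Every integer length in $[n/2,n]$ occurs, so $|A(w)||B(w)|\ge n/2$. Reversing a word preserves its class and exchanges $|A(w)|$ with $|B(w)|$. So at least half of the words in the class have $|B(w)|\ge\sqrt{n/2}$.

Let $n_1=\lfloor n/2\rfloor$, and note that $j\le n_1\le j+k$ for each of these windows. Condition on the first $n_1$ letters of a random word, and define
\[
 \Gamma(t)=\min_{0\le j\le n_1}\big(S_j+F(t-j)\big),\qquad n_1\le t\le n.
\]
This function changes by at most 1 at each step, because $F$ does. If $w$ belongs to the class, then $S_t\le\Gamma(t)$ throughout $[n_1,n]$, with equality at every $t\in B(w)$. By Claim~5, applied to the walk after time $n_1$,
the class contains at most $2^n\cdot4e^{-c\sqrt{n/2}}=2^{n-\Omega(\sqrt n)}$ words.
\end{proof}

\end{document}
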